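\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\eps}{\varepsilon}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\bar}{\overline}
\renewcommand{\tilde}{\widetilde}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Fluctuation scaling limits for positive recurrent jumping-in diffusions: necessary and sufficient conditions}
\end{center}
\begin{center}
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
The inverse local time of a positive recurrent jumping-in diffusion is shown to have a Brownian fluctuation limit if and only if an explicit integral of the speed measure and the jumping-in measure varies slowly. Nothing further is assumed about either measure, at infinity or at the origin. A condition of the same form characterizes the invariance principle for occupation times. For regularly varying speed measures we also find the exact tail of the excursion lifetime and characterize the stable limits. A counterexample shows that the criterion for stable limits does not extend to all speed measures.
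\end{abstract}

\section{Introduction}

A \emph{unilateral jumping-in diffusion} moves in $(0,\infty)$ as a diffusion and leaves the origin only by jumps, without spending time there. In natural scale it is determined by a speed measure $m$ and a jumping-in measure $j$ (Feller \cite{Feller52}, It\^o \cite{Ito}). We write $X_{m,j}$ for the process started at $0$, and $\eta=\eta_{m,j}$ for its inverse local time at $0$. In the positive recurrent case $\eta(t)/t$ tends to a constant $b$. The question is when there is a function $a$ such that
\begin{align}
\frac{\eta(\gamma t)-b\gamma t}{a(\gamma)}\xrightarrow[\gamma\to\infty]{d}B(2t)\quad\text{on }\bD. \label{BM}
\end{align}
Here $B$ is a standard Brownian motion and $\bD$ is the Skorokhod space with the $J_1$-topology.

Yamato \cite{Yamato} proved such a limit when the tails of $m$ and $j$ vary regularly with critically related indices and the singularity of $m$ at $0$ has finite order. Further conditions were imposed when the index $\alpha$ of $m$ is an integer. We remove all of these hypotheses and determine exactly which pairs $(m,j)$ satisfy \eqref{BM}. We do the same for the occupation times of \emph{bilateral} jumping-in diffusions, which make excursions to both sides of the origin. We then examine how far the answer extends to stable limits.

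\subsection{Main results}

Let $m$ and $j$ be Radon measures on $(0,\infty)$ such that $m$ has full support and $j(0,1)=\infty$. The local generator is $\frac{d}{dm}\frac{d^+}{dx}$. Put $\bar m(x)=m(x,\infty)$, $\bar j(x)=j(x,\infty)$ and
\begin{align*}
h(x)=\int_0^x\bar m(y)\,dy,\qquad J(x)=\int_0^x\bar j(y)\,dy.
\end{align*}
Throughout the paper, $(m,j)$ is \emph{positive recurrent}, by which we mean that
\begin{align}
b:=\int_0^\infty h\,dj=\int_0^\infty J\,dm<\infty. \label{b}
\end{align}
This is equivalent to the existence of $X_{m,j}$ (condition (C) of \cite[Section 3]{Yamato}) together with $E[\eta(1)]<\infty$. Our results are expressed through
\begin{align}
V(t)=V_{m,j}(t):=\int_0^\infty\bigl(h(x)\wedge t\bigr)J(x)\,m(dx)\qquad(t>0). \label{V}
\end{align}
This function is concave and non-decreasing, and $V(t)/t\to b$ as $t\to0$. Hence for each $\gamma>0$ there is a unique $a(\gamma)>0$ with
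\begin{align}
a(\gamma)^2=\gamma V(a(\gamma)), \label{a}
\end{align}
and $a(\gamma)\to\infty$ as $\gamma\to\infty$. From now on $a(\gamma)$ denotes this solution.

We write $\RV_\theta$ for the class of functions varying regularly at $\infty$ with index $\theta$. A L\'evy process $\xi$ is \emph{attracted} to a non-degenerate law if $(\xi(\gamma)-c_1(\gamma))/c_2(\gamma)$ converges to that law as $\gamma\to\infty$, for some functions $c_1$ and $c_2>0$.

\begin{Thm}\label{main}
The following are equivalent:
\begin{enumerate}
\item $V$ varies slowly at $\infty$.
\item The convergence \eqref{BM} holds with $a$ given by \eqref{a}.
\item $\eta$ is attracted to a normal law.
\end{enumerate}
\end{Thm}

Assumption \eqref{b} costs no generality here, because (iii) forces $\eta(1)$ to have a finite mean. Even when no limit exists, $a(\gamma)$ is the size of the fluctuation.

\begin{Thm}\label{size}
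There is an absolute constant $c>0$ such that, for all $(m,j)$ and all $\gamma>0$,
\begin{align*}
c\,a(\gamma)\le E|\eta(\gamma)-b\gamma|\le2a(\gamma).
\end{align*}
\end{Thm}

We turn to stable limits. For $1<\rho<2$, let $S_\rho$ be the spectrally positive stable process with $E[\e^{-\lambda S_\rho(t)}]=\e^{t\lambda^\rho}$. Since $h$ is concave, it can vary regularly only with an index in $[0,1]$. The next theorem covers all these indices.

\begin{Thm}\label{stable}
Suppose $h\in\RV_{1/\alpha}$ with $\alpha\in[1,\infty]$, and let $1<\rho<2$. Then $\eta$ is attracted to a $\rho$-stable law if and only if $V\in\RV_{2-\rho}$. In that case $\rho\le\alpha$ and
\begin{align}
\frac{\eta(\gamma t)-b\gamma t}{a(\gamma)}\xrightarrow[\gamma\to\infty]{d}S_\rho\bigl(\Gamma(3-\rho)\kappa_{\alpha,\rho}\,t\bigr)\quad\text{on }\bD, \label{ST}
\end{align}
where $\kappa_{\alpha,\rho}=(\alpha-1)^{\rho-1}\Gamma(\alpha+1-\rho)/\Gamma(\alpha)$ for $\alpha<\infty$, and $\kappa_{\infty,\rho}=1$.
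\end{Thm}

In view of Theorem \ref{main}, one would like to drop the assumption on $h$. This is impossible, and in fact no condition on $V$ alone characterizes stable limits.

\begin{Thm}\label{counter}
For every $\rho\in(1,2)$ there are two positive recurrent pairs with the same function $V\in\RV_{2-\rho}$ such that the inverse local time of the first is attracted to a $\rho$-stable law, while that of the second is not attracted to any law.
\end{Thm}

The conditions used in \cite{Yamato} are, for $\alpha>1$, $\beta>0$ and slowly varying $K$ and $L$,
\begin{align*}
\mathrm{(M)}_{\alpha,K}&:\ \bar m(x)\sim(\alpha-1)^{-1}x^{1/\alpha-1}K(x)\quad(x\to\infty),\\
\mathrm{(J)}_{\beta,L}&:\ \bar j(x)\sim x^{-\beta}L(x)\quad(x\to\infty).
\end{align*}
The first holds for some $K$ if and only if $h\in\RV_{1/\alpha}$, and then $x\bar m(x)\sim h(x)/\alpha$. Under this condition we can find, for every $j$, the tail of the lifetime $T_0$ under the excursion measure $n_{m,j}$.

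\begin{Thm}\label{tail}
Suppose $\mathrm{(M)}_{\alpha,K}$ holds, and let $\ell$ be the inverse function of $h$. Then, as $t\to\infty$,
\begin{align}
n_{m,j}[T_0>t]\sim\frac{(\alpha-1)^\alpha}{\Gamma(\alpha+1)}\int_0^\infty\e^{-(\alpha-1)y^{1/\alpha}}\,\bar j\bigl(y\ell(t)\bigr)\,dy. \label{tail1}
\end{align}
This tail belongs to $\RV_{-\rho}$ if and only if $\rho\le\alpha$ and $J\in\RV_{1-\rho/\alpha}$, and then
\begin{align}
n_{m,j}[T_0>t]\sim\frac{(\alpha-1)^\rho\,\Gamma(\alpha+1-\rho)}{\Gamma(\alpha+1)}\,\frac{J(\ell(t))}{\ell(t)}. \label{tail2}
\end{align}
\end{Thm}

Together these theorems settle every positive recurrent case of $\mathrm{(M)}_{\alpha,K}$ and $\mathrm{(J)}_{\beta,L}$.

\begin{Cor}\label{range}
Suppose $\mathrm{(M)}_{\alpha,K}$ and $\mathrm{(J)}_{\beta,L}$ hold, and put $\rho=\alpha(\beta\wedge1)$. Then $\rho\ge1$ and \eqref{tail2} holds. Moreover:
\begin{enumerate}
\item If $\rho\ge2$, then \eqref{BM} holds.
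\item If $1<\rho<2$, then \eqref{ST} holds.
\item If $\rho=1$, then $\eta$ is attracted to a $1$-stable law.
\end{enumerate}
\end{Cor}

\subsection{Occupation times of bilateral jumping-in diffusions}

Let $(m_+,j_+)$ and $(m_-,j_-)$ be positive recurrent pairs, with $b_\pm$ and $V_\pm$ as in \eqref{b} and \eqref{V}. Let $X$ be the bilateral process, started at $0$, whose positive excursions are those of $X_{m_+,j_+}$ and whose negative excursions are those of $-X_{m_-,j_-}$. Put
\begin{align*}
A(t)=\int_0^t1_{(0,\infty)}(X_s)\,ds,\qquad p=\frac{b_+}{b_++b_-},\qquad W=\frac{(1-p)^2V_++p^2V_-}{b_++b_-},
\end{align*}
and define $\tilde a(\gamma)>0$ by $\tilde a(\gamma)^2=\gamma W(\tilde a(\gamma))$.

\begin{Thm}\label{occ}
The following are equivalent:
\begin{enumerate}
\item $W$ varies slowly at $\infty$.
\item In the space $C[0,\infty)$ with the locally uniform topology,
\begin{align*}
\frac{A(\gamma t)-p\gamma t}{\tilde a(\gamma)}\xrightarrow[\gamma\to\infty]{d}B(2t).
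\end{align*}
\item There is a positive function $c$ such that $(A(\gamma t)-p\gamma t)/c(\gamma)$ converges in law to $B(2t)$ for each fixed $t>0$.
\end{enumerate}
\end{Thm}

\begin{Rem}
Theorems 1.5 and 1.6 of \cite{Yamato} give finite-dimensional convergence, assuming among other things that the tails on the two sides are asymptotically proportional. In Theorem \ref{occ} the two sides are unrelated and the convergence is functional. The divisor $b_++b_-$ in $W$ is needed because multiplying $j_\pm$ by a common constant does not change $X$. It appears in \cite{YY}, but seems to have been omitted from the two statements in \cite{Yamato}.
\end{Rem}

\subsection{Comparison of hitting times with their means}

As in \cite{YY,Yamato}, the Brownian limit is deduced from a continuity theorem, which is proved by means of Laplace exponents. Those papers expand eigenfunctions of the generator near the origin, and this is the source of their conditions on the singularity of $m$. We use inequalities instead.

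The measure
\begin{align*}
\mu(dx)=J(x)\,m(dx)
\end{align*}
is the mean occupation measure of an excursion, and $h(x)$ is the mean of the hitting time $T_0$ of the origin from $x$. The law of $\eta$ is determined by the distribution of $T_0$ when the starting point is distributed according to $\mu$. The function $V$ is what results when $T_0$ is replaced by its mean. Because $J$ is monotone, the error of this replacement can be bounded on both sides, uniformly in $(m,j)$. This is done in Propositions \ref{laplace} and \ref{tails}.

\subsection{Previous studies}

\subsubsection*{Scaling limits for diffusions}

For a reflecting diffusion with finite speed measure, Kasahara and Watanabe \cite[Theorem 3.7]{KW} obtained a Brownian limit of the inverse local time when $\int_0^x\bar m(y)^2dy$ varies slowly. They also treated stable limits and occupation times. Their method represents the inverse local time by Brownian local times, and we use a representation of this kind in Proposition \ref{gamma}. B\'ethencourt \cite{Beth} gave sufficient conditions for stable limits of additive functionals of diffusions. Kasahara \cite{Kasahara} studied tails of hitting times by spectral methods. For Theorem \ref{tail} we need an estimate of such tails that is uniform in the starting point, which we prove directly.

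\subsubsection*{Scaling limits for jumping-in diffusions}

Yano \cite{Yano} treated the null recurrent range $\alpha\beta<1$. Yamato and Yano \cite{YY} treated small jumps, $\int_0^\infty xj(dx)<\infty$, for $1<\alpha<2$ and the two endpoint cases, assuming $\int_{0+}\bar m(x)^2dx<\infty$.

The closest result to ours is the following. Put $f_0=1$ and $f_k(x)=\int_{(0,1]}(x\wedge y)f_{k-1}(y)m(dy)$. The condition $d(m)<\infty$ of \cite{Yamato} says that $\int_{(0,1]}f_k\,dm<\infty$ for some $k$.

\begin{Thm}[{Yamato \cite[Theorems 1.1 and 1.4]{Yamato}}]\label{old}
Assume $d(m)<\infty$, $\mathrm{(M)}_{\alpha,K}$ and $\mathrm{(J)}_{2/\alpha,L}$ with $\alpha\ge2$. If $\alpha$ is not an integer, then $\eta(\gamma t)-b\gamma t$, suitably normalized, converges on $\bD$ to $B(2t)$. If $\alpha$ is an integer, the same is true under further conditions relating $K$, $L$ and the normalization.
\end{Thm}

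This is contained in the case $\rho=2$ of Corollary \ref{range}, and the normalizations are equivalent by the convergence of types theorem. The accompanying $o$-estimate of $n_{m,j}[T_0>t]$ in \cite{Yamato} is replaced by the exact asymptotics \eqref{tail2}. Large jumps with $1\le\alpha\beta<2$, which are also covered by Corollary \ref{range}, lie outside the ranges of all three papers.

\subsection{Outline of the paper}

Section \ref{s2} contains the two comparison inequalities. Section \ref{s3} derives from them a continuity theorem and its converse. Section \ref{s4} proves Theorems \ref{main}, \ref{size}, \ref{stable} and \ref{tail} and Corollary \ref{range}, and Section \ref{s5} proves Theorem \ref{occ}. Examples are in Section \ref{s6}, and the proof of Theorem \ref{counter} is in Appendix \ref{app}.

We use without further reference Karamata's theorems, the monotone density theorem and Potter's bounds \cite[Sections 1.5--1.7]{BGT}. Derivatives of concave functions are right derivatives.

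\section{Estimates for hitting times}\label{s2}

Under $P_x$, let $X$ be the $\frac{d}{dm}\frac{d^+}{dx}$-diffusion started at $x$ and stopped at $T_0$. For $f\ge0$ we have Green's formula \cite{IM}
\begin{align}
Gf(x):=E_x\int_0^{T_0}f(X_s)\,ds=\int_0^\infty(x\wedge y)f(y)\,m(dy). \label{green}
\end{align}
In particular $E_x[T_0]=h(x)$. Since $J(y)=\int(x\wedge y)j(dx)$, we also have $\int Gf\,dj=\int f\,d\mu$.

We shall use a standard consequence of Kac's moment formula \cite{FP}. If $S=\int_0^\tau f(X_s)ds$, where $f\ge0$ and $\tau$ is the exit time from an interval, then
\begin{align}
E_x[S^k]\le k!\,\Bigl(\sup_yE_y[S]\Bigr)^{k-1}E_x[S]\qquad(k=1,2,\dots). \label{kac}
\end{align}

The excursion measure is $n_{m,j}=\int P_x\,j(dx)$, and $\eta$ is the driftless subordinator with L\'evy measure $\nu(ds)=n_{m,j}[T_0\in ds]$; see \cite[Section 3]{Yamato}. Put $\bar\nu(t)=\nu(t,\infty)$ and
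\begin{align*}
U(t)=\int E_x[T_0\wedge t]\,\mu(dx).
\end{align*}
By the Markov property, $E_x[(T_0-t)^+]=Gf(x)$ for $f(y)=P_y[T_0>t]$. Integrating with respect to $j$ gives
\begin{align}
U'(t)=\int P_x[T_0>t]\,\mu(dx)=\int(s-t)^+\nu(ds)=\int_t^\infty\bar\nu(s)\,ds. \label{Uprime}
\end{align}
Consequently
\begin{align}
U(t)=\frac12\int_{(0,t]}s^2\nu(ds)+\int_{(t,\infty)}\Bigl(st-\frac{t^2}2\Bigr)\nu(ds). \label{Unu}
\end{align}
For $\lambda>0$ put $g_\lambda(x)=E_x[\e^{-\lambda T_0}]$. Taking Laplace transforms in \eqref{Uprime}, we obtain
\begin{align}
\Phi(\lambda)&:=\int_0^\infty\e^{-\lambda t}U'(t)\,dt=\int\frac{1-g_\lambda}{\lambda}\,d\mu, \label{Phi}\\
\log E[\e^{-\lambda(\eta(1)-b)}]&=\int(\e^{-\lambda s}-1+\lambda s)\,\nu(ds)=\lambda^2\Phi(\lambda). \label{exponent}
\end{align}
On the other hand, $V(t)=\int(h\wedge t)\,d\mu$ and $V'(t)=\mu(h>t)$.

\begin{Prop}\label{laplace}
For every $\lambda>0$,
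\begin{align}
\int h\e^{-\lambda h}\,d\mu\le\Phi(\lambda)\le\int\frac{1-\e^{-\lambda h}}{\lambda}\,d\mu. \label{sand}
\end{align}
In particular, for all $\lambda,s>0$,
\begin{align}
\e^{-2\lambda s}\bigl(2V(s)-V(2s)\bigr)\le\Phi(\lambda)\le V(1/\lambda). \label{sandV}
\end{align}
\end{Prop}

\begin{proof}
Write $g=g_\lambda$. Jensen's inequality gives $g\ge\e^{-\lambda h}$, and the upper bound in \eqref{sand} follows from \eqref{Phi}.

By the Markov property,
\begin{align*}
\frac{1-g(x)}\lambda=E_x\int_0^{T_0}\e^{-\lambda(T_0-s)}ds=Gg(x).
\end{align*}
Since $J$ is non-decreasing and $g$ is non-increasing, we have the rearrangement inequality
\begin{align*}
J(x)g(y)+J(y)g(x)\ge J(x)g(x)+J(y)g(y).
\end{align*}
Integrate it against the symmetric measure $\frac12(x\wedge y)m(dx)m(dy)$. The result is
\begin{align*}
\Phi(\lambda)=\int Gg\,d\mu\ge\int hg\,d\mu\ge\int h\e^{-\lambda h}\,d\mu.
\end{align*}
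Finally, \eqref{sandV} follows from $(1-\e^{-\lambda h})/\lambda\le h\wedge\lambda^{-1}$ and $2(h\wedge s)-h\wedge(2s)\le h1_{\{h\le2s\}}$.
\end{proof}

The next estimate is the one needed for the converse statements.

\begin{Prop}\label{tails}
For every $t>0$,
\begin{align}
V'(4t)\le16\,U'(t)\qquad\text{and}\qquad U(t)\le V(t)\le64\,U(t). \label{UV}
\end{align}
\end{Prop}

\begin{proof}
The function $h$ is continuous and strictly increasing. If $4t\ge h(\infty)$, then $V'(4t)=0$. Otherwise take $x$ with $h(x)=4t$, so that $V'(4t)=\mu(x,\infty)$. Let $z>x$ be a median of the restriction of $m$ to $(x,\infty)$:
\begin{align*}
m(x,z)\le\tfrac12\bar m(x)\le m(x,z].
\end{align*}
Then $\mu(x,z)\le J(z)m(x,z)\le J(z)m[z,\infty)\le\mu[z,\infty)$. Hence $V'(4t)\le2\mu[z,\infty)$. Also
\begin{align*}
F:=\int_{(0,z]}y\,m(dy)\ge\int_{(0,x]}y\,m(dy)+\tfrac12x\bar m(x)\ge\tfrac12h(x)=2t.
\end{align*}
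Let $S$ be the time spent in $(0,z]$ before $T_0$. By \eqref{green}, $E_y[S]\le F$ for all $y$, with equality for $y\ge z$. By \eqref{kac}, $E_y[S^2]\le2F^2$. The Paley--Zygmund inequality now gives
\begin{align*}
P_y[T_0>t]\ge P_y[S>F/2]\ge\tfrac18\qquad(y\ge z).
\end{align*}
Therefore $U'(t)\ge\mu[z,\infty)/8\ge V'(4t)/16$.

Integrating this inequality yields $V(t)\le V(4t)\le64U(t)$. The bound $U\le V$ follows from $E_x[T_0\wedge t]\le h(x)\wedge t$.
\end{proof}

\section{Convergence of inverse local times}\label{s3}

We use the following known facts.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item If L\'evy processes converge in law at time $1$, then they converge in law on $\bD$ to the corresponding L\'evy process \cite[Theorem 15.17]{Kallenberg}.
\item If $E[\e^{-\lambda Y_n}]\to E[\e^{-\lambda Y}]$ for all $\lambda>0$, all these expectations being finite, then $Y_n\to Y$ in law \cite[Proposition A.1]{YY}.
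\item A L\'evy process with L\'evy measure $\Pi\ne0$ and no Gaussian part can be attracted only to a stable law, possibly normal. It is attracted to a normal law if and only if $\int_{|x|\le t}x^2\Pi(dx)$ varies slowly. A subordinator is attracted to a $\rho$-stable law with $\rho<2$ if and only if $\Pi(t,\infty)\in\RV_{-\rho}$. See \cite[Chapter XVII]{FellerII}, \cite[Sections 8.2--8.3]{BGT} and \cite{DM}.
\end{enumerate}

The next theorem plays the role of \cite[Theorem 3.4]{Yamato}. It has a single condition, which is also necessary.

\begin{Thm}\label{cont}
Let $(m_n,j_n)$ be positive recurrent pairs, with associated $\eta_n$, $b_n$ and $V_n$, and let $\kappa\ge0$. Then
\begin{align*}
\eta_n(t)-b_nt\xrightarrow[n\to\infty]{d}B(2\kappa t)\quad\text{on }\bD
\end{align*}
if and only if $V_n(t)\to\kappa$ for every $t>0$.
\end{Thm}

\begin{proof}
Suppose $V_n(t)\to\kappa$ for every $t>0$. Letting $n\to\infty$ and then $s\to0$ in \eqref{sandV}, we get $\Phi_n(\lambda)\to\kappa$ for every $\lambda>0$. The convergence follows from \eqref{exponent}, (F2) and (F1).

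Conversely, suppose the convergence holds. The criterion for convergence of infinitely divisible laws \cite[Theorem 15.14]{Kallenberg} says in particular that the truncated variances and the truncated drifts converge. Thus, for every $t>0$,
\begin{align*}
\int_{(0,t]}s^2\nu_n(ds)\to2\kappa,\qquad\int_{(t,\infty)}s\,\nu_n(ds)\to0.
\end{align*}
By \eqref{Uprime} and \eqref{Unu}, $U_n'(t)\to0$ and $U_n(t)\to\kappa$. By \eqref{UV}, $\liminf V_n(1)\ge\kappa$ and $V_n'(t)\to0$ for all $t>0$. Hence $V_n(t)-V_n(1)\to0$ for all $t>0$. Since $\Phi_n(1)\le U_n(1)+U_n'(1)$, the lower bound in \eqref{sandV} gives $\limsup V_n(1)\le\e^{2s}\kappa$ for every $s>0$. Let $s\to0$.
\end{proof}

We also need a converse that allows arbitrary centering and applies to the bilateral case.

\begin{Prop}\label{nec}
Let $\eta_\pm$ be independent inverse local times of positive recurrent pairs $(m_\pm,j_\pm)$. Let $c_+\in(0,1]$ and $c_-\in[0,1]$. If $c_+\eta_+-c_-\eta_-$ is attracted to a normal law, then $\tilde V:=c_+^2V_++c_-^2V_-$ varies slowly.
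\end{Prop}

\begin{proof}
The sums below run over those $i\in\{+,-\}$ with $c_i>0$, and $c$ is the smallest such $c_i$. By (F3), the function
\begin{align*}
Q(t)=\sum_ic_i^2\int_{(0,t/c_i]}s^2\nu_i(ds)
\end{align*}
varies slowly. By \eqref{Uprime}, Fubini's theorem and Potter's bounds,
\begin{align*}
t\sum_ic_iU_i'(t/c_i)\le t\int_{(t,\infty)}\frac{dQ(s)}s=\int_1^\infty\frac{Q(ts)-Q(t)}{s^2}\,ds=o(Q(t)).
\end{align*}
By \eqref{UV} and \eqref{Unu},
\begin{align*}
\tilde V'(4t/c)\le16\sum_ic_iU_i'(t/c_i),\qquad Q(t)\le2\sum_ic_i^2U_i(t/c_i)\le2\tilde V(4t/c).
\end{align*}
Therefore $t\tilde V'(t)/\tilde V(t)\to0$, which implies slow variation.
\end{proof}

\section{Scaling limits of inverse local times}\label{s4}

For $a,\gamma>0$, the process $\eta_{m,j}(\gamma t)/a$ has the law of $\eta_{m/a,\gamma j}(t)$, and
\begin{align}
V_{m/a,\gamma j}(t)=\gamma a^{-2}V_{m,j}(at). \label{scaling}
\end{align}
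Put $Y_\gamma=(\eta(\gamma)-b\gamma)/a(\gamma)$. By \eqref{a} and \eqref{exponent},
\begin{align}
\log E[\e^{-\lambda Y_\gamma}]=\lambda^2\,\frac{\Phi(\lambda/a(\gamma))}{V(a(\gamma))}. \label{Y}
\end{align}

\subsection{Brownian limits}

\begin{proof}[Proof of Theorem \ref{main}]
For $a=a(\gamma)$, the right side of \eqref{scaling} equals $V(at)/V(a)$. Under (i) it tends to $1$ for every $t>0$, and Theorem \ref{cont} gives (ii). Clearly (ii) implies (iii). Proposition \ref{nec} with $c_+=1$ and $c_-=0$ shows that (iii) implies (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{size}]
Write $Y=Y_\gamma$ and $a=a(\gamma)$. Since $E[Y]=0$, we have $E|Y|=2E[Y^-]$. By \eqref{sandV} and \eqref{Y}, $E[\e^{-\lambda Y}]\le\e^{\lambda^2}$ for $\lambda\ge1$. The inequality $y^-\le\e^{-y-1}$ then gives $E[Y^-]\le1$ and $E[Y^-\e^{-2Y}]\le\e^8$. The first of these is the upper bound.

By \eqref{Phi} and \eqref{UV}, $\Phi(1/a)\ge U(a)/\e\ge V(a)/(64\e)$. Hence, by \eqref{Y} and the Cauchy--Schwarz inequality,
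\begin{align*}
\frac1{64\e}\le E[\e^{-Y}]-1\le E[Y^-\e^{-Y}]\le\e^4\,E[Y^-]^{1/2}.
\end{align*}
This is the lower bound.
\end{proof}

\subsection{The tail of the excursion lifetime}

In this subsection we assume $\mathrm{(M)}_{\alpha,K}$, so that $\ell=h^{-1}\in\RV_\alpha$. Let $Z$ be a gamma variable with shape $\alpha$ and scale $1$. Put $c_\alpha=(\alpha-1)^\alpha/\Gamma(\alpha+1)$ and
\begin{align*}
q(y)=P[Z<(\alpha-1)y^{1/\alpha}]=c_\alpha\int_0^y\e^{-(\alpha-1)z^{1/\alpha}}dz.
\end{align*}
The function $q$ is concave and increases from $0$ to $1$, with $q'(0)=c_\alpha$.

\begin{Prop}\label{gamma}
As $R\to\infty$, the law of $T_0/h(R)$ under $P_R$ converges to that of $(\alpha-1)/Z$. Consequently $P_{y\ell(t)}[T_0>t]\to q(y)$ as $t\to\infty$, uniformly in $y>0$.
\end{Prop}

\begin{proof}
Let $2\Lambda(z)$ be the occupation density at $z$ of a standard Brownian motion started at $1$ and killed at $0$. Then $\Lambda$ is continuous and $E[\Lambda(z)]=z\wedge1$. By the time-change construction of diffusions \cite{IM} and Brownian scaling, $T_0/h(R)$ has under $P_R$ the law of $I_R=\int\Lambda\,dm_R$, where
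\begin{align*}
\bar m_R(z):=\frac{R\,\bar m(Rz)}{h(R)}\xrightarrow[R\to\infty]{}\frac1\alpha z^{1/\alpha-1}=:\bar m_\infty(z).
\end{align*}
Vague convergence gives $\liminf I_R\ge I_\infty:=\int\Lambda\,dm_\infty$ almost surely. Since $E[I_R]=E[I_\infty]=1$, dominated convergence gives $E|I_R-I_\infty|=2E[(I_\infty-I_R)^+]\to0$.

The variable $I_\infty$ is the hitting time of $0$ for the diffusion $X^\infty$ with speed measure $m_\infty$ started at $1$. Its generator is $\frac{\alpha^2}{\alpha-1}z^{2-1/\alpha}\frac{d^2}{dz^2}$, so $2(\alpha-1)(X^\infty)^{1/\alpha}$ is a squared Bessel process of dimension $2-2\alpha$. Such a process, started at $r$, hits $0$ at a time distributed as $r/(2Z)$; see \cite{GY}. This proves the first assertion.

Since $h(y\ell(t))/t\to y^{1/\alpha}$, the second assertion holds pointwise. It holds uniformly because the functions are non-decreasing in $y$ with values in $[0,1]$, and $q$ is a continuous distribution function.
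\end{proof}

Let $\tau_R$ be the exit time from $(0,R)$, with $\tau_R=0$ if the starting point is not in $(0,R)$. The following estimate holds however singular $m$ is at the origin.

\begin{Prop}\label{moment}
For each integer $k>\alpha$ there is a constant $C$ such that
\begin{align*}
E_x[\tau_R^k]\le C\Bigl(h(x)1_{\{x<1\}}+\frac xR\,h(R)^k\Bigr)\qquad(x>0,\ R\ge1).
\end{align*}
\end{Prop}

\begin{proof}
We have $E_y[\tau_r]\le h(y)1_{\{y<r\}}$. So \eqref{kac} gives $E_x[\tau_1^k]\le Ch(x)1_{\{x<1\}}$ and $\sup_yE_y[\tau_r^k]\le k!\,h(r)^k$.

The difference $\tau_{2^i}-\tau_{2^{i-1}}$ vanishes unless $X(\tau_{2^{i-1}})>0$. In natural scale this event has $P_x$-probability at most $x2^{1-i}$. By the strong Markov property and Minkowski's inequality,
\begin{align*}
E_x[\tau_{2^n}^k]^{1/k}\le E_x[\tau_1^k]^{1/k}+(2\,k!\,x)^{1/k}\sum_{i=1}^n2^{-i/k}h(2^i).
\end{align*}
The ratio of consecutive terms in the sum tends to $2^{1/\alpha-1/k}>1$. Hence the sum is at most a constant multiple of its last term. To conclude, take $n$ with $2^{n-1}\le R<2^n$ and use $h(2^n)\le2h(R)$.
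\end{proof}

\begin{Prop}\label{uniform}
Let $\eps>0$. For all sufficiently large $t$ and all $x>0$, with $y=x/\ell(t)$,
\begin{align}
\bigl|P_x[T_0>t]-q(y)\bigr|\le\eps\Bigl(y\wedge1+\frac{h(x)1_{\{x<1\}}}{\ell(t)}\Bigr). \label{unif}
\end{align}
\end{Prop}

\begin{proof}
Fix an integer $k>\alpha$ and $\theta,\delta\in(0,1)$, and put $R=\delta\ell(t)$. If $y<\delta$, the diffusion reaches $R$ before $0$ with probability $y/\delta$. The strong Markov property gives
\begin{align*}
\frac y\delta P_R[T_0>t]\le P_x[T_0>t]\le\frac y\delta P_R[T_0>(1-\theta)t]+P_x[\tau_R>\theta t].
\end{align*}
By Proposition \ref{gamma}, the two probabilities under $P_R$ tend to $q(\delta)$ and to $q(\delta(1-\theta)^{-\alpha})\le c_\alpha\delta(1-\theta)^{-\alpha}$. We bound the last term by Markov's inequality and Proposition \ref{moment}, noting that $h(R)\sim\delta^{1/\alpha}t$ and $\ell(t)=o(t^k)$. Thus, uniformly in $y<\delta$,
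\begin{align*}
P_x[T_0>t]&\ge y\bigl(q(\delta)/\delta-o(1)\bigr),\\
P_x[T_0>t]&\le y\bigl(c_\alpha(1-\theta)^{-\alpha}+C\theta^{-k}\delta^{k/\alpha-1}+o(1)\bigr)+o(1)\frac{h(x)1_{\{x<1\}}}{\ell(t)}.
\end{align*}
In the same range $yq(\delta)/\delta\le q(y)\le c_\alpha y$, and $q(\delta)/\delta\to c_\alpha$ as $\delta\to0$. Choosing first $\theta$ and then $\delta$ small, we obtain \eqref{unif} for $y<\delta$. For $y\ge\delta$ it follows from the uniform convergence in Proposition \ref{gamma}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tail}]
Write $\ell=\ell(t)$ and integrate \eqref{unif} with respect to $j$. We have $\int((x/\ell)\wedge1)\,j(dx)=J(\ell)/\ell$ and $\int_{(0,1)}h\,dj<\infty$, while $J(\ell)\ge J(1)>0$ for large $t$. Hence
\begin{align*}
\bar\nu(t)=\int q(x/\ell)\,j(dx)+o\bigl(J(\ell)/\ell\bigr).
\end{align*}
Since $q(y)\ge q(1)(y\wedge1)$, the integral is at least $q(1)J(\ell)/\ell$. By Fubini's theorem it equals $\int_0^\infty q'(y)\bar j(y\ell)\,dy$. This proves \eqref{tail1}.

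Put $\omega(s)=\int_0^\infty\e^{-w/s}\,d[J(w^\alpha)]$. For $t=h(R)$, formula \eqref{tail1} reads
\begin{align*}
R\,\bar\nu(h(R))\sim c_\alpha\,\omega\Bigl(\frac{R^{1/\alpha}}{\alpha-1}\Bigr)\qquad(R\to\infty).
\end{align*}
So $\bar\nu\in\RV_{-\rho}$ if and only if $\omega\in\RV_{\alpha-\rho}$. As $\omega$ is non-decreasing, this requires $\rho\le\alpha$. By Karamata's Tauberian theorem it is then equivalent to $J\in\RV_{1-\rho/\alpha}$, and it implies $\omega(s)\sim\Gamma(\alpha+1-\rho)J(s^\alpha)$. Substitution gives \eqref{tail2}.
\end{proof}

\subsection{Stable limits}

We first translate the condition on $J$ into one on $V$.

\begin{Prop}\label{VJ}
Suppose $\mathrm{(M)}_{\alpha,K}$ holds and $\rho>1$. Then $V'\in\RV_{1-\rho}$ if and only if $J\in\RV_{1-\rho/\alpha}$. In that case $\rho\le\alpha$ and
\begin{align}
V'(t)\sim\frac{\alpha-1}{\alpha(\rho-1)}\,\frac{t\,J(\ell(t))}{\ell(t)}\qquad(t\to\infty). \label{Vasym}
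\end{align}
\end{Prop}

\begin{proof}
We have $V'(h(x))=\mu(x,\infty)$ and $x\bar m(x)\sim h(x)/\alpha$, and $J$ is non-decreasing. It therefore suffices to derive, from either of the two conditions,
\begin{align}
\mu(x,\infty)\sim\frac{\alpha-1}{\rho-1}J(x)\bar m(x). \label{muasym}
\end{align}

If $V'\in\RV_{1-\rho}$, then $\mu(x,\infty)\in\RV_{(1-\rho)/\alpha}$. For $c>1$ we have
\begin{align*}
J(x)\le\frac{\mu(x,cx]}{m(x,cx]}\le J(cx),\qquad\frac{\mu(x,cx]}{m(x,cx]}\sim\frac{1-c^{(1-\rho)/\alpha}}{1-c^{(1-\alpha)/\alpha}}\,\frac{\mu(x,\infty)}{\bar m(x)}.
\end{align*}
Letting $x\to\infty$ and then $c\downarrow1$ gives \eqref{muasym}.

If $J\in\RV_{1-\rho/\alpha}$, then $x\bar j(x)/J(x)\to1-\rho/\alpha$ and $J\bar m\in\RV_{(1-\rho)/\alpha}$. By Fubini's and Karamata's theorems,
\begin{align*}
\mu(x,\infty)=J(x)\bar m(x)+\int_x^\infty\bar j(y)\bar m(y)\,dy=\Bigl(1+\frac{\alpha-\rho}{\rho-1}+o(1)\Bigr)J(x)\bar m(x),
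\end{align*}
which is again \eqref{muasym}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
By (F3), $\eta$ is attracted to a $\rho$-stable law if and only if $\bar\nu\in\RV_{-\rho}$. By \eqref{Uprime} and monotonicity, this is equivalent to $U'\in\RV_{1-\rho}$, and to $U\in\RV_{2-\rho}$. Likewise $V\in\RV_{2-\rho}$ is equivalent to $V'\in\RV_{1-\rho}$.

We show below that if one of $U$ and $V$ belongs to $\RV_{2-\rho}$, then $\rho\le\alpha$ and $U\sim\kappa_{\alpha,\rho}V$. This gives the asserted equivalence. It also gives $\Phi(1/t)\sim\Gamma(3-\rho)\kappa_{\alpha,\rho}V(t)$ by \eqref{Phi}. So \eqref{Y} tends to $\Gamma(3-\rho)\kappa_{\alpha,\rho}\lambda^\rho$, and \eqref{ST} follows from (F2) and (F1).

\emph{The case $1<\alpha<\infty$.} By Theorem \ref{tail} and Proposition \ref{VJ}, each of $U\in\RV_{2-\rho}$ and $V\in\RV_{2-\rho}$ is equivalent to $J\in\RV_{1-\rho/\alpha}$ with $\rho\le\alpha$. Then $U'(t)\sim t\bar\nu(t)/(\rho-1)$. Comparing \eqref{tail2} with \eqref{Vasym} gives $U'\sim\kappa_{\alpha,\rho}V'$, and hence $U\sim\kappa_{\alpha,\rho}V$.

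\emph{The case $\alpha=\infty$.} By \eqref{UV} we have $V(\infty)=\infty$, and so $h(\infty)=\infty$. Since $h$ varies slowly,
\begin{align*}
x\bar m(x)\le2\bigl(h(x)-h(x/2)\bigr)=o(h(x)).
\end{align*}
Let $S$ be the time spent in $(0,x]$ before $T_0$. Then $E_x[S]=h(x)-x\bar m(x)\sim h(x)$. The Markov property, \eqref{green} and Fubini's theorem give
\begin{align*}
E_x[S^2]\le2\int_{(0,x]}yh(y)\,m(dy)\le2\int_0^x\bigl(h(y)+y\bar m(y)\bigr)\bar m(y)\,dy\sim h(x)^2.
\end{align*}
Thus $E_x[(S/h(x)-1)^2]\to0$. It follows that, as $x\to\infty$ and uniformly in $t$,
\begin{align*}
E_x[T_0\wedge t]\ge E_x\Bigl[\frac S{h(x)}\wedge1\Bigr]\bigl(h(x)\wedge t\bigr)=(1-o(1))\bigl(h(x)\wedge t\bigr).
\end{align*}
A bounded range of $x$ contributes only $O(1)$ to $V(t)$, and $U\le V$. Hence $U\sim V$.

\emph{The case $\alpha=1$.} Here $\bar m$ varies slowly and $h^{-1}\in\RV_1$. For large $t$,
\begin{align*}
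64U(t)\ge V(t)\ge tV'(t)\ge tJ(1)\bar m(h^{-1}(t))=t^{1+o(1)}.
\end{align*}
So neither $U$ nor $V$ belongs to $\RV_{2-\rho}$, and there is nothing to prove.
\end{proof}

\begin{proof}[Proof of Corollary \ref{range}]
Condition $\mathrm{(J)}_{\beta,L}$ gives $J\in\RV_{1-\rho/\alpha}$. By Theorem \ref{tail}, \eqref{tail2} holds and $\bar\nu\in\RV_{-\rho}$. Since $\int_0^\infty\bar\nu(s)ds=b<\infty$, we have $\rho\ge1$, and (iii) follows from (F3). If $\rho>1$, then $V'\in\RV_{1-\rho}$ by Proposition \ref{VJ}. Hence $V\in\RV_{(2-\rho)^+}$, and Theorems \ref{main} and \ref{stable} give (i) and (ii).
\end{proof}

\section{Scaling limit of occupation times}\label{s5}

In this section $b=b_++b_-$. Let $\eta_+(s)$ and $\eta_-(s)$ be the total lengths of the positive and the negative excursions up to local time $s$. They are independent and have the laws of $\eta_{m_\pm,j_\pm}$. Put
\begin{align*}
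\eta=\eta_++\eta_-,\qquad\xi=(1-p)\eta_+-p\eta_-,\qquad D(t)=A(t)-pt,
\end{align*}
and let $l(t)=\inf\{s:\eta(s)>t\}$ be the local time. The L\'evy process $\xi$ has mean zero, and $D(\eta(s))=\xi(s)$. Since $D$ is affine on each excursion interval $[\eta(s-),\eta(s)]$,
\begin{align}
D(t)\ \text{ lies between }\ \xi(l(t)-)\ \text{ and }\ \xi(l(t)). \label{between}
\end{align}
By the strong law of large numbers,
\begin{align}
l(\gamma t)/\gamma\to t/b\quad\text{locally uniformly in $t$, almost surely.} \label{lln}
\end{align}
The passage between $D$ and $\xi$ follows the usual treatment of cumulative processes; compare \cite{GW}. For the converse we verify Anscombe's condition by Ottaviani's argument.

\begin{proof}[Proof of Theorem \ref{occ}]
Assume (i). Write $\tilde a=\tilde a(\gamma)$ and $V_{\pm,\gamma}(t)=\gamma V_\pm(\tilde at)/(b\tilde a^2)$. For every $t>0$,
\begin{align*}
(1-p)^2V_{+,\gamma}(t)+p^2V_{-,\gamma}(t)=W(\tilde at)/W(\tilde a)\to1.
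\end{align*}
The two differences $V_{\pm,\gamma}(t)-V_{\pm,\gamma}(1)$ have the same sign, so both tend to $0$. Thus every sequence $\gamma_n\to\infty$ has a subsequence along which $V_{\pm,\gamma}(t)\to\kappa_\pm$ for all $t>0$, where $(1-p)^2\kappa_++p^2\kappa_-=1$. By \eqref{scaling}, Theorem \ref{cont} and independence,
\begin{align*}
\xi(\gamma t/b)/\tilde a(\gamma)\xrightarrow{d}B(2t)\quad\text{on }\bD
\end{align*}
along this subsequence, and hence as $\gamma\to\infty$. The limit is continuous. Therefore \eqref{between} and \eqref{lln} show that $(D(\gamma t)-\xi(\gamma t/b))/\tilde a(\gamma)\to0$ in probability, locally uniformly in $t$. This proves (ii), and (ii) clearly implies (iii).

Assume (iii). The smallest median of $|D(\gamma)|$ is a Lipschitz function of $\gamma$ and is asymptotic to a positive multiple of $c(\gamma)$. So we may take $c$ positive and continuous on $[0,\infty)$. By the convergence of types theorem, $c(\gamma t)/c(\gamma)\to\sqrt t$. Hence $c\in\RV_{1/2}$, and $\sup_{t\le\delta\gamma}c(t)\sim\sqrt\delta\,c(\gamma)$ for each $\delta>0$. Since $D(t)/c(t)$ converges in law and $|D(t)|\le t$, we get, for every $\eps>0$,
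\begin{align*}
\lim_{\delta\to0}\limsup_{\gamma\to\infty}r(\delta,\gamma)=0,\qquad r(\delta,\gamma):=\sup_{t\le\delta\gamma}P[|D(t)|\ge\eps c(\gamma)].
\end{align*}
Let $\sigma=\inf\{s:|\xi(s)|>2\eps c(\gamma)\}$. By the strong Markov property of the excursion point process, on $\{\sigma<\infty\}$ the process $D(\eta(\sigma)+\cdot)-\xi(\sigma)$ is a copy of $D$ independent of $(\eta(\sigma),\xi(\sigma))$. Therefore
\begin{align*}
P[\eta(\sigma)\le\delta\gamma]\,\bigl(1-r(\delta,\gamma)\bigr)\le P[|D(\delta\gamma)|\ge\eps c(\gamma)]\le r(\delta,\gamma).
\end{align*}
As $P[\eta(\delta\gamma/(2b))\le\delta\gamma]\to1$, it follows that
\begin{align*}
\lim_{\delta\to0}\limsup_{\gamma\to\infty}P\Bigl[\sup_{s\le\delta\gamma}|\xi(s)|>2\eps c(\gamma)\Bigr]=0.
\end{align*}
By stationarity of increments, this also controls the oscillation of $\xi$ on $[\gamma/b-\delta\gamma,\gamma/b+\delta\gamma]$. With \eqref{between} and \eqref{lln}, we obtain $(D(\gamma)-\xi(\gamma/b))/c(\gamma)\to0$ in probability. Thus $\xi$ is attracted to a normal law, and Proposition \ref{nec} with $c_+=1-p$ and $c_-=p$ gives (i).
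\end{proof}

\section{Examples}\label{s6}

\subsubsection*{A singularity of infinite order}

Let $\alpha>2$, and assume $\mathrm{(M)}_{\alpha,K}$ and $\mathrm{(J)}_{2/\alpha,L}$. Formulas \eqref{tail2} and \eqref{Vasym} give
\begin{align*}
t^2\,n_{m,j}[T_0>t]\sim tV'(t)\sim\frac{\alpha^2}{(\alpha-1)(\alpha-2)}K(\ell(t))^2L(\ell(t)).
\end{align*}
For $K=L=1$ we obtain
\begin{align*}
\frac{\eta(\gamma t)-b\gamma t}{\sqrt{\gamma\log\gamma}}\xrightarrow[\gamma\to\infty]{d}\frac{\alpha}{\sqrt{(\alpha-1)(\alpha-2)}}\,B(t)\quad\text{on }\bD,
\end{align*}
whatever $m$ and $j$ are near $0$, subject to the standing assumptions. For instance, for small $x$ let
\begin{align*}
m(dx)=\frac{dx}{x^2(\log(1/x))^2},\qquad j(dx)=\frac{dx}{x\log(1/x)}.
\end{align*}
Then $h(x)\sim1/\log(1/x)$ as $x\to0$, so \eqref{b} holds. By induction, $f_k(x)\ge\int_0^xyf_{k-1}(y)m(dy)\ge(\log(1/x))^{-k}/k!$ for small $x$. Hence $d(m)=\infty$, and Theorem \ref{old} does not apply.

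\subsubsection*{Constant drift and irregular jumps}

Consider the generator $\frac{d^2}{du^2}-\frac d{du}$ on $(0,\infty)$. In the natural scale $x=\e^u-1$ we have $m(dx)=(1+x)^{-2}dx$ and $h(x)=\log(1+x)=u$. So $\mathrm{(M)}_{\alpha,K}$ fails for every $\alpha$. Let $H(u)=\bar j(\e^u-1)$ be the tail of the jumps in the original coordinate. A direct computation gives
\begin{align*}
V'(t)=\int_0^\infty\e^{-(t-u)^+}H(u)\,du.
\end{align*}
Suppose only that $u^2H(u)$ is bounded above and away from $0$ for large $u$. An example is given by jumps of rate $4^{-k}$ to the points $u=2^k$. Then $tV'(t)$ is bounded and $V(t)\to\infty$. Hence $V$ varies slowly and \eqref{BM} holds, with $a(\gamma)$ of order $\sqrt{\gamma\log\gamma}$.

\appendix

\section{Appendix: Proof of Theorem \ref{counter}}\label{app}

We prescribe the distribution of $h$ under $\mu$ and perturb the diffusion coefficient periodically in the logarithmic scale. The constants $C$, and those implied by $O(\cdot)$, depend only on $\rho$.

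\begin{proof}[Proof of Theorem \ref{counter}]
For $\theta\in\{0,1\}$ and small $\eps>0$, define on $(0,\infty)$
\begin{gather*}
w(u)=u^{-1/2}(1+u)^{1/2-\rho},\qquad\sigma(u)=\eps u(2+\theta\cos\log u),\\
s(u)=\int_0^u\exp\Bigl(\int_1^v\frac{dr}{\sigma(r)}\Bigr)dv.
\end{gather*}
Then $s'$ increases from $0$ to $\infty$, and $\sigma s''=s'$. We have
\begin{align*}
-w'(u)\ge\frac{w(u)}{2u},\qquad|(\sigma w)'(u)|\le C\eps w(u),\qquad|(\sigma w)''(u)|\le C\eps\frac{w(u)}u.
\end{align*}
So for small $\eps$ the function $w+(\sigma w)'$ decreases from $\infty$ to $0$. We may therefore define $m$ and $j$ by
\begin{align*}
\bar m(s(u))=1/s'(u),\qquad\bar j(s(u))=w(u)+(\sigma w)'(u).
\end{align*}
The measure $m$ has full support, and $j(0,1)=\infty$. Integration gives $h(s(u))=u$ and $J(s(u))=\sigma(u)w(u)s'(u)$. The image of $m$ under $h$ is $du/(\sigma(u)s'(u))$, so the image of $\mu$ is $w(u)du$. Thus for both values of $\theta$,
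\begin{align*}
b=\int_0^\infty w(u)\,du<\infty,\qquad V(t)=\int_0^\infty(u\wedge t)w(u)\,du\in\RV_{2-\rho}.
\end{align*}
For $\theta=0$ the function $h$ is a multiple of a power. By Theorem \ref{stable}, $\eta$ is then attracted to a $\rho$-stable law.

Now let $\theta=1$. The diffusion $h(X)$ has generator $\mathcal Af=\sigma f''-f'$. Put
\begin{align*}
\Sigma(u)=\int_0^u\sigma(r)\,dr=\eps u^2\Bigl(1+\operatorname{Re}\frac{u^{\mathrm i}}{2+\mathrm i}\Bigr),\qquad f(u)=\e^{-\lambda u}\bigl(1+\lambda^2\Sigma(u)\bigr).
\end{align*}
The function $f$ is bounded, $f(0+)=1$, and
\begin{align*}
|\mathcal Af-\lambda f|=\lambda^2\sigma\e^{-\lambda u}\,|\sigma'-2\lambda\sigma+\lambda^2\Sigma|\le C\eps^2\lambda.
\end{align*}
Apply It\^o's formula to $\e^{-\lambda t}f(h(X_t))$ up to the exit times from compact intervals increasing to $(0,\infty)$. In the limit we get
\begin{align*}
|g_\lambda(x)-f(h(x))|\le C\eps^2\lambda\,E_x\int_0^{T_0}\e^{-\lambda t}dt=C\eps^2(1-g_\lambda(x)).
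\end{align*}
By \eqref{Phi},
\begin{align*}
\Phi(\lambda)=\int_0^\infty\frac{1-\e^{-\lambda u}}\lambda w(u)\,du-\lambda\int_0^\infty\e^{-\lambda u}\Sigma(u)w(u)\,du+O\bigl(\eps^2\Phi(\lambda)\bigr).
\end{align*}
Put $\phi(\lambda)=\lambda^{2-\rho}\Phi(\lambda)$ and $M=\int_0^\infty(1-\e^{-v})v^{-\rho}dv$. We have $w(u)\le u^{-\rho}$, and $w(u)\sim u^{-\rho}$ as $u\to\infty$. In particular $\phi\le M$ by \eqref{sand}. Substituting $v=\lambda u$ and using dominated convergence, we obtain, as $\lambda\to0$,
\begin{align*}
\phi(\lambda)=M-\eps\Gamma(3-\rho)-\eps\operatorname{Re}(\zeta\lambda^{-\mathrm i})+O(\eps^2)+o(1),\qquad\zeta=\frac{\Gamma(3-\rho+\mathrm i)}{2+\mathrm i}\ne0.
\end{align*}
Choose $\lambda_n\to0$ with $\zeta\lambda_n^{-\mathrm i}=|\zeta|$, and fix $\eps$ sufficiently small. Then $\phi$ is bounded away from $0$ and $\infty$ near $\lambda=0$, while $\phi(\e^{-\pi}\lambda_n)-\phi(\lambda_n)\ge\eps|\zeta|$ for large $n$. So $\Phi$ does not vary regularly at $0$.

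Suppose $\eta$ were attracted to some law. That law is not normal, by Theorem \ref{main}. By (F3) and $b<\infty$, we would have $\bar\nu\in\RV_{-\rho'}$ for some $\rho'\in[1,2)$. By \eqref{Uprime}, \eqref{Phi} and Karamata's theorems, $\Phi$ would then vary regularly at $0$. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Beth}
L.~B\'ethencourt.
\newblock Stable limit theorems for additive functionals of one-dimensional diffusion processes.
\newblock arXiv:2104.06027, 2021.

\bibitem{BGT}
N.~H. Bingham, C.~M. Goldie, and J.~L. Teugels.
\newblock {\em Regular Variation}.
\newblock Cambridge University Press, 1987.

\bibitem{DM}
R.~A. Doney and R.~A. Maller.
\newblock Stability and attraction to normality for L\'evy processes at zero and at infinity.
\newblock {\em J. Theoret. Probab.}, 15:751--792, 2002.

\bibitem{Feller52}
W.~Feller.
\newblock The parabolic differential equations and the associated semi-groups of transformations.
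\newblock {\em Ann. of Math. (2)}, 55:468--519, 1952.

\bibitem{FellerII}
W.~Feller.
\newblock {\em An Introduction to Probability Theory and Its Applications}, Vol.~II.
\newblock Wiley, second edition, 1971.

\bibitem{FP}
P.~J. Fitzsimmons and J.~Pitman.
\newblock Kac's moment formula and the Feynman--Kac formula for additive functionals of a Markov process.
\newblock {\em Stochastic Process. Appl.}, 79:117--134, 1999.

\bibitem{GW}
P.~W. Glynn and W.~Whitt.
\newblock Limit theorems for cumulative processes.
\newblock {\em Stochastic Process. Appl.}, 47:299--314, 1993.

\bibitem{GY}
A.~G\"oing-Jaeschke and M.~Yor.
\newblock A survey and some generalizations of Bessel processes.
\newblock {\em Bernoulli}, 9:313--349, 2003.

\bibitem{Ito}
K.~It\^o.
\newblock {\em Poisson Point Processes and Their Application to Markov Processes}.
\newblock Springer, 2015.

\bibitem{IM}
K.~It\^o and H.~P. McKean.
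\newblock {\em Diffusion Processes and Their Sample Paths}.
\newblock Springer, 1965.

\bibitem{Kallenberg}
O.~Kallenberg.
\newblock {\em Foundations of Modern Probability}.
\newblock Springer, second edition, 2002.

\bibitem{Kasahara}
Y.~Kasahara.
\newblock Tails of the first hitting times of linear diffusions.
\newblock {\em Tsukuba J. Math.}, 40(1):55--79, 2016.

\bibitem{KW}
Y.~Kasahara and S.~Watanabe.
\newblock Brownian representation of a class of L\'evy processes and its application to occupation times of diffusion processes.
\newblock {\em Illinois J. Math.}, 50:515--539, 2006.

\bibitem{Yamato}
K.~Yamato.
\newblock Fluctuation scaling limits for positive recurrent jumping-in diffusions with large jumps.
\newblock arXiv:2202.01345, 2022.

\bibitem{YY}
K.~Yamato and K.~Yano.
\newblock Fluctuation scaling limits for positive recurrent jumping-in diffusions with small jumps.
\newblock {\em J. Funct. Anal.}, 279(7):108655, 2020.

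\bibitem{Yano}
K.~Yano.
\newblock Convergence of excursion point processes and its applications to functional limit theorems of Markov processes on a half-line.
\newblock {\em Bernoulli}, 14(4):963--987, 2008.

\end{thebibliography}

\end{document}
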